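# Exact Nodal Arc in Disordered Dirac Fermions at Arbitrary Disorder Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Gaussian random potential acting on one orbital of a two-dimensional Dirac fermion replaces the Dirac point by a nodal arc ending in two exceptional points. The result concerns the exact disorder-averaged Green's function. It holds for every disorder strength and every tilt that leaves the Fermi surface closed. When the potential acts on both orbitals with the same sign, an arc is present for all but finitely many ratios of the two couplings. The proof represents each Gaussian variable exactly by a damped auxiliary mode, and uses neither replicas nor the Born approximation.

---

If the two components of a Dirac fermion have different lifetimes, the band touching stretches into a line whose ends are exceptional points [1,2]. Papaj, Isobe and Fu proposed that static disorder does this whenever it couples unequally to the two orbitals [3]. Their evidence was a one-loop renormalization group flow, the self-consistent Born approximation (SCBA), and lattice simulations. Later work extended the approximate analysis to other kinds of disorder [4] and to superconductors [5]. Michen and Budich found the arc numerically in the zero-frequency effective Hamiltonian, and showed that some Bloch waves on a clean orbital remain exact eigenstates [6].

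The analytical arguments for the arc have no small parameter. The scattering rate appears at the scale where the flow reaches strong coupling. There the SCBA is uncontrolled [7,8], and even its exponent is inaccurate [9]. The rigorous results on averaged Green's functions that we know of do not reach this regime. They assume Cauchy disorder [10], strong disorder [11], or a nonzero imaginary part of the energy [12]. The undamped Bloch waves are a further obstacle, since they keep a singularity of the Green's function on the real axis.

In this Letter, we establish the arc without approximation. We show that the exact self-energy continues analytically through the Dirac point, and that the scattering rate of a disordered orbital is strictly positive there. The arc then follows from symmetry. The main text states the result and derives it from a proposition on the self-energy, which is proved in the Supplemental Material (SM).

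We take the continuum model of Ref. [3],

$$
H=H_0+V(\mathbf r)\,\eta,\qquad H_0=(v_x\sigma_z-w\sigma_0)p_x+v_y\sigma_xp_y, \tag{1}
$$

with $v_y>0$ and $|w|<v_x$. We write $v_1=v_x-w$ and $v_2=v_x+w$. The orbital structure of the disorder is

$$
\eta=\mathrm{diag}(1-\beta,\ \beta),\qquad 0\le\beta\le1. \tag{2}
$$

Up to normalization, this covers all $\eta=A\sigma_0+B\sigma_z$ with $|B|\le|A|$. The case solved within the SCBA in Ref. [3] is $\beta=0$.

The ultraviolet cutoff is a correlation length $\xi>0$. We set $V=\sqrt\Delta\,\varphi*\zeta$, where $\zeta$ is unit white noise and

$$
\varphi(\mathbf r)\propto\exp\left(-\sqrt{1+r^2/\xi^2}\right),\qquad \int\varphi\,d^2r=1. \tag{3}
$$

Thus $V$ is a stationary Gaussian field whose covariance tends to $\Delta\delta(\mathbf r-\mathbf r')$ as $\xi\to0$.

For $\operatorname{Im}z>0$, the self-energy is defined by

$$
\bar G(z)=\mathbb E\,(z-H)^{-1},\qquad \bar G(\mathbf k,z)=[z-H_0(\mathbf k)-\Sigma(\mathbf k,z)]^{-1}. \tag{4}
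$$

We keep its full momentum and frequency dependence. As in Ref. [6], the complex bands $E_\pm(\mathbf k)$ are the eigenvalues of

$$
H_{\rm eff}(\mathbf k)=H_0(\mathbf k)+\Sigma(\mathbf k,0)=-\bar G(\mathbf k,0)^{-1}. \tag{5}
$$

An exceptional point is a momentum at which this matrix cannot be diagonalized. The existence of $\Sigma(\mathbf k,0)$ is part of what we prove.

**Theorem.** *Fix any $\Delta>0$, $\xi>0$ and $|w|<v_x$. For every $\beta\in[0,1]$, $H_{\rm eff}$ exists and is real analytic in $\mathbf k$. There is a finite, nonempty set $F\subset(0,1)$ with the following properties.*

*(a) If $\beta\notin F$, there is $0<k_*<\infty$ such that*

$$
\operatorname{Re}E_+=\operatorname{Re}E_-=0\quad\text{for}\quad k_x=0,\ |k_y|\le k_*. \tag{6}
$$

*The two bands have different imaginary parts at $\mathbf k=0$ and coalesce at $(0,\pm k_*)$. Just beyond these points they have opposite, nonzero real parts. If $\beta\in F$, then $H_{\rm eff}(0)$ is a multiple of the identity.*

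*(b) For $\beta=0$, for $\beta=1$, and for all $\beta$ sufficiently close to these values, both ends of the arc are exceptional points.*

*(c) For $\beta=0$ and small $\mathbf k$, the continuation of $\bar G(\mathbf k,z)$ has exactly one pole near $z=0$, located at*

$$
z(\mathbf k)=-v_2k_x-i\frac{v_y^2k_y^2}{\Gamma}+O(|\mathbf k|k_y^2),\qquad \Gamma=i\Sigma_{11}(0,0)>0. \tag{7}
$$

*Its real part vanishes identically on $k_x=0$.*

All of the analysis is contained in the following statement.

**Proposition.**

*(A) For each $\beta\in[0,1]$ there is $\kappa>0$ such that $\Sigma(\mathbf k,z)$ continues to a bounded analytic function on $|\operatorname{Im}\mathbf k|<\kappa$, $|z|<\kappa$.*

*(B) $\Sigma(0,0)$ is continuous in $\beta$ on $[0,1]$ and real analytic on $(0,1)$. As $\beta\to0$, $\Sigma(\mathbf k,0)$ converges locally uniformly in $\mathbf k$, and $\Sigma_{12},\Sigma_{21},\Sigma_{22}$ are $O(\beta)$ uniformly in $\mathbf k$ and $z$.*

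*(C) For $\beta=0$, $\operatorname{Im}\Sigma_{11}(0,0)<0$.*

Exchanging the orbitals and reflecting $x$ sends $(\beta,w)$ to $(1-\beta,-w)$. The statements at $\beta=0$ therefore have counterparts at $\beta=1$.

The proof of the Proposition has three ingredients. The first is an exact damped representation of the disorder. Following Mookerjee's augmented-space method [13], we replace each random variable by an operator $W$, and the average by a matrix element in a reference state $\Omega$. Only this matrix element has to be reproduced, so $W$ need not be Hermitian. The same freedom underlies the pseudomode method for open systems [14]. We construct a $W$ that reproduces a Gaussian exactly and damps all states orthogonal to $\Omega$. The price is a gain, which can be made an arbitrarily small fraction of the damping.

The second ingredient is that an electron on a disordered orbital cannot avoid exciting these modes. The damping therefore outweighs the gain, however weak the disorder. This is an estimate of hypocoercive type [15]. A related argument applies to potentials that fluctuate in time [16], where the damping is supplied by the model.

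The third ingredient handles the clean orbital. Intermediate states of the self-energy contain at least one excited mode, and the position of the electron can be measured from the excitations. Conjugating by an exponential weight in this relative coordinate, in the manner of Combes and Thomas [17], damps the clean orbital because it moves in one direction only. This makes $\Sigma$ analytic where $\bar G$ is singular.

We now derive the Theorem. Three transformations preserve the ensemble:

- The reflection $y\to-y$ combined with $\sigma_z$ gives $\Sigma(k_x,-k_y,z)=\sigma_z\Sigma(\mathbf k,z)\sigma_z$.
- Inversion combined with complex conjugation gives $\Sigma^T=\Sigma$.
- Inversion combined with $V\to-V$ reverses the sign of $H$, and gives $\Sigma(-\mathbf k,z)=-\Sigma(\mathbf k,-z^*)^\dagger$.

By (A), these relations persist near $z=0$. On the line $k_x=0$ they combine into

$$
\sigma_z\Sigma(0,k_y,z)\sigma_z=-\Sigma(0,k_y,-z^*)^*, \tag{8}
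$$

where the star is entrywise conjugation. Hence

$$
H_{\rm eff}(0,k_y)=\begin{pmatrix}-i\Gamma_1&h\\ h&-i\Gamma_2\end{pmatrix},\qquad h=v_yk_y+\Sigma_{12}. \tag{9}
$$

Here $\Gamma_1,\Gamma_2$ are real and even in $k_y$, and $h$ is real and odd. The eigenvalues are

$$
E_\pm=-\frac i2(\Gamma_1+\Gamma_2)\pm\sqrt{\mathcal D(k_y)},\qquad \mathcal D=h^2-\tfrac14(\Gamma_1-\Gamma_2)^2. \tag{10}
$$

Consider $\Gamma_1(0)-\Gamma_2(0)$ as a function of $\beta$. By (B) and (C), it is positive near $\beta=0$, negative near $\beta=1$, and real analytic in between. Its zero set $F$ is therefore finite and nonempty. For $\beta\in F$, Eq. (9) is a multiple of the identity at $k_y=0$.

For $\beta\notin F$ we have $\mathcal D(0)<0$. Since $\Sigma$ is bounded, $\mathcal D>0$ at large $k_y$. Define

$$
k_*=\inf\{k_y>0:\mathcal D(k_y)>0\}. \tag{11}
$$

Then $0<k_*<\infty$, $\mathcal D\le0$ on $[-k_*,k_*]$, and $\mathcal D(k_*)=0$. Analyticity gives $\mathcal D>0$ just beyond $k_*$. This proves (a).

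At $k_*$ the traceless part of Eq. (9) squares to zero. The end is thus an exceptional point whenever $h(k_*)\ne0$. For small $\beta$, (B) keeps $k_*$ bounded away from zero and gives $h=v_yk_y+O(\beta)$. This proves (b). At $\beta=0$ the half-length of the arc obeys the exact relation

$$
k_*=\frac{\Gamma_1(k_*)}{2v_y}. \tag{12}
$$

Finally, at $\beta=0$ the poles of $\bar G$ solve

$$
[z-v_1k_x-\Sigma_{11}(\mathbf k,z)]\,(z+v_2k_x)=v_y^2k_y^2. \tag{13}
$$

At $\mathbf k=0$, $z=0$ the bracket equals $i\Gamma\ne0$. The implicit function theorem gives a unique nearby root, with the expansion (7). It is a pole of $\bar G_{22}$, whose numerator is that same bracket. On $k_x=0$, Eq. (8) shows that $-z^*$ is a root whenever $z$ is. The unique root is therefore imaginary, which proves (c).

In summary, the nodal arc is a property of the exact averaged Green's function at every disorder strength, and it is generic in the ratio of the orbital couplings. For each tilt there is also at least one ratio at which the two rates balance. This is an exact counterpart of the balance condition found within the SCBA in Ref. [4]. For $w=0$, symmetry places $\beta=1/2$ in $F$.

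The result has definite limits. The exceptional points are those of $\bar G^{-1}$ at the real band-touching frequency; we do not prove that two complex poles collide. For intermediate $\beta$ we have not excluded the accidental case $h(k_*)=0$. We do not compute $\Gamma$, treat couplings of opposite sign, or address the generated tilt and the universality class proposed in Ref. [3].

---

# Supplemental Material

Inner products are antilinear in the first argument. Unless stated otherwise, constants $C$ depend only on $v_x,v_y,w,\Delta,\xi$.

## Decomposition of the disorder into positive modes

**Lemma 1.** *$V$ has the law of $\sum_js_j\chi_j(\mathbf r)$, where the $s_j$ are independent standard Gaussians. The functions $\chi_j$ are smooth and positive, have centers $\mathbf r_j$, and satisfy:*

*(i) $|\partial^n\chi_j|\le C_n\chi_j$ for derivatives of each order $n$.*

*(ii) $\sup_{\mathbf r}\sum_j\chi_j(\mathbf r)e^{|\mathbf r-\mathbf r_j|/2\xi}<\infty$. In particular, $\Phi:=\sup_{\mathbf r}\sum_j\chi_j<\infty$.*

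*(iii) There is $m_0>0$ such that every disc of radius 2 admits two indices $j,j'$ for which, throughout the disc,*

$$
\chi_j\ge m_0,\qquad \chi_{j'}\ge m_0,\qquad \chi_{j'}\partial_x\chi_j-\chi_j\partial_x\chi_{j'}\ge m_0. \tag{S1}
$$

*Proof.* Tile the plane by squares of side $a_0\le1$. On square $l$, take the orthonormal cosine basis $e_{l\alpha}$, $\alpha\in\mathbb N_0^2$, with $e_{l0}$ constant. Put $\psi_{l\alpha}=\sqrt\Delta\,\varphi*e_{l\alpha}$. The covariance of $V$ is $\sum\psi_{l\alpha}\otimes\psi_{l\alpha}$.

Every derivative of $\varphi$ is bounded by a multiple of $\varphi$, so $|\partial^n\psi_{l0}|\le C_n\psi_{l0}$. For $\alpha\ne0$, integrate by parts twice in each direction with $\alpha_i\ne0$. This gives

$$
|\partial^n\psi_{l\alpha}|\le C_na_0\,\omega_\alpha\psi_{l0},\qquad \omega_\alpha=\frac1{(1+\alpha_1^2)(1+\alpha_2^2)}, \tag{S2}
$$

with $C_n$ independent of $a_0$.

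Choose $p_\alpha\propto\omega_\alpha$, positive, with $\sum_{\alpha\ne0}p_\alpha^2=1/4$. Let the $\chi_j$ be the functions

$$
\psi_{l0}/\sqrt2,\qquad p_\alpha\psi_{l0}\pm\psi_{l\alpha}/\sqrt2\quad(\alpha\ne0), \tag{S3}
$$

each centered on its square. They give the same covariance. Fix $a_0$ so small that the second term is at most half the first. Then positivity, (i) and (ii) follow from (S2), the summability of $\omega_\alpha$, and the decay of $\varphi$.

For (iii), use two functions $\psi_{l0}/\sqrt2$ whose squares lie at bounded distance strictly to the right and to the left of the disc. Since $\varphi$ decreases strictly with $r$, we have $\partial_x\chi_j>0>\partial_x\chi_{j'}$ on the disc. Periodicity and compactness make the bounds uniform. ∎

## A damped representation of a Gaussian variable

Let $\rho$ be the standard Gaussian density, and $S(b)=\int\rho(s)(b-s)^{-1}ds$ for $\operatorname{Im}b>0$.

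**Lemma 2.** *For every $\theta>0$ there are $\gamma\in(0,1)$ and a complex measure $\nu$ on the lower half-plane such that*

$$
\int\frac{d\nu(t)}{b-t}=b-\frac1{S(b)}, \tag{S4}
$$

$$
-\operatorname{Im}t\ge2\gamma(1+|t|)\ \text{ on }\operatorname{supp}\nu,\qquad m:=\int d|\nu|\in[\tfrac12,2],\qquad\int|t|^2d|\nu|\le3, \tag{S5}
$$

$$
\epsilon:=\int\frac{d|\nu|-\operatorname{Re}d\nu}{|\operatorname{Im}t|}\le\theta\gamma. \tag{S6}
$$

*Proof.* On the real axis $S=F_0-i\pi\rho$, where $F_0$ is a rescaled Dawson function. It is entire, and $F_0(t)\sim1/t$ in the sectors $|\arg(\pm t)|\le\pi/8$. The Nevanlinna representation gives

$$
b-\frac1{S(b)}=\int\frac{n(x)\,dx}{b-x},\qquad n=\frac{\rho}{F_0^2+\pi^2\rho^2}. \tag{S7}
$$

Comparing expansions at large $b$ shows that $n$ has mass 1 and second moment 2.

The denominator of $n$ has no real zeros and behaves as $t^{-2}$ in the two sectors. So for some $c_0>0$, $n$ is analytic and zero-free on $|\operatorname{Im}t|\le c_0(1+|x|)$, where $x=\operatorname{Re}t$. In this region

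$$
C^{-1}e^{-x^2}\le|n(t)|\le Ce^{-x^2/3},\qquad|n'/n|\le C(1+|x|). \tag{S8}
$$

We shift the contour downward and cancel the phase that the shift produces. Put $L(x)=\sqrt{1+x^2}$ and $a=(Ln)'$. For $\operatorname{Im}t<0$ define

$$
g(t)=\frac1\pi\int\frac{a(x)\,dx}{t-x},\qquad g_R(t)=g(t)\,e^{-(t/R)^4},\quad R\ge1. \tag{S9}
$$

The function $a$ is Schwartz and has integral zero. Hence $g$ is smooth up to the real axis, $|g|\le C(1+|t|)^{-2}$, and $\operatorname{Im}g=a$ on that axis.

For small $c>0$ introduce two contours, parametrized by $x\in\mathbb R$:

$$
\mathcal C:\ t=x-icL(x),\qquad\mathcal C':\ t=R\,[x-iL(x)/10]. \tag{S10}
$$

Set $d\nu=(n+cg_R)\,dt$ on $\mathcal C$ and $d\nu=-cg_R\,dt$ on $\mathcal C'$. By Cauchy's theorem the two $g_R$ integrals cancel in (S4), and the remaining integral equals (S7).

On $\mathcal C'$ we have $|g_R|\le CR^{-2}e^{-x^4/2}$ and $|dt|/|\operatorname{Im}t|\le C\,dx$. This contour contributes at most $CcR^{-2}$ to $\epsilon$.

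On $\mathcal C$ write $d\nu=n_c(x)\,dx$. For fixed $x$ and $R$,

$$
n_c=n+c\,(g_R-ia)+o(c),\qquad\operatorname{Im}n_c=-ca\left(1-e^{-(x/R)^4}\right)+o(c). \tag{S11}
$$

By (S8), $|g_R/n|\le C_R$ on $\mathcal C$, uniformly in small $c$. Therefore $|\arg n_c|\le C_R\,cL^2$, and

$$
|n_c|-\operatorname{Re}n_c\le C_R\,c^2L^5e^{-x^2/3}.
$$

Dominated convergence now gives

$$
\limsup_{c\to0}\frac\epsilon c\le\int\frac{a^2\,(1-e^{-(x/R)^4})^2}{2Ln}\,dx+\frac C{R^2}. \tag{S12}
$$

Since $|a|\le CL^2n$, the right side tends to zero as $R\to\infty$. Fix $R$ so that it is below $\theta/6$.

As $c\to0$ with this $R$, we have $m\to1$ and $\int|t|^2d|\nu|\to2$. Also $-\operatorname{Im}t\ge c(1+|t|)/3$ on both contours when $c\le1/7$. Taking $c$ small and $\gamma=c/6$ proves the lemma. ∎

On the space $\mathbb C\Omega\oplus L^2(|\nu|)$ define

$$
W(\alpha,f)=\left(\int f\,d\nu,\ \alpha+tf\right),\qquad N(\alpha,f)=\bigl(0,(1+|t|)f\bigr). \tag{S13}
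$$

Solving $(b-W)\psi=\Omega$ and using (S4) gives $\langle\Omega,(b-W)^{-1}\Omega\rangle=S(b)$ for large $\operatorname{Im}b$. By uniqueness of the Laplace transform,

$$
\langle\Omega,e^{-i\ell W}\Omega\rangle=e^{-\ell^2/2}\qquad(\ell\ge0). \tag{S14}
$$

Write $d\nu=e^{i\vartheta}d|\nu|$. For $\psi=(\alpha,f)$,

$$
-\operatorname{Im}\langle\psi,W\psi\rangle=\int|\operatorname{Im}t|\,|f|^2d|\nu|-\operatorname{Im}\left[\alpha^*\int f\,(e^{i\vartheta}-1)\,d|\nu|\right].
$$

The last term is at most $\frac12\int|\operatorname{Im}t||f|^2d|\nu|+\epsilon|\alpha|^2$ in modulus. Hence

$$
-\operatorname{Im}\langle\psi,W\psi\rangle\ge\gamma\langle\psi,N\psi\rangle-\theta\gamma\|\psi\|^2. \tag{S15}
$$

## The augmented Hamiltonian

Attach one copy $W_j$ to each mode of Lemma 1. Let $\mathcal F$ be the tensor product of the mode spaces, with vacuum $\bigotimes_j\Omega$. Its vectors are functions of a configuration $\tau$, which is a finite set of excited modes together with their values $t_j$. Let $P$ project onto the vacuum and put $Q=1-P$. Let $Q_j$ project onto configurations in which mode $j$ is excited.

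Define

$$
\hat V(\mathbf r)=\sum_j\chi_j(\mathbf r)W_j=V_d+V_o,\qquad M(\mathbf r)=\sum_j\chi_j(\mathbf r)N_j. \tag{S16}
$$

The diagonal part $V_d$ multiplies by $\sum_{j\in\tau}\chi_jt_j$, so $|V_d|\le M$ and $-\operatorname{Im}V_d\ge2\gamma M$. The part $V_o$ creates or removes one excitation, and $\|V_o(\mathbf r)\|\le\sqrt2\,\Phi$.

For each $\tau$, the operator $H_0+\eta V_d$ is maximal dissipative on $H^1$. Let $T=H_0+\eta\hat V$ be the direct integral of these operators plus the bounded term $\eta V_o$. A core consists of finite sums of $C_c^\infty$ spinors times states involving finitely many modes with bounded $|t_j|$. We prove all estimates on this core and extend the final bounds by closure.

For the orbital components $u_1,u_2$ of a vector $u$, set

$$
D_i=\int\langle u_i(\mathbf r),M(\mathbf r)u_i(\mathbf r)\rangle\,d^2r.
$$

Because the $\chi_j$ are positive, (S15) gives

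$$
-\operatorname{Im}\langle u_i,\hat Vu_i\rangle\ge\gamma D_i-\theta\gamma\Phi\|u_i\|^2. \tag{S17}
$$

**Lemma 3.** *For $\beta\in[0,1]$ and $\operatorname{Im}z>2\Phi$, we have $P(z-T)^{-1}P=\bar G(z)$.*

*Proof.* First keep finitely many modes, and apply the Trotter product formula [18] to $e^{-isT}$ and $e^{-isH}$ for $s\ge0$. In a fixed Trotter product, approximate each $\chi_j$ uniformly by a nonnegative step function.

The vacuum element of the first product is then a finite sum of operators on the electron space, with coefficients $\prod_j\langle\Omega,e^{-i\ell_jW}\Omega\rangle$. Every $\ell_j$ is nonnegative because $\chi_j\ge0$ and $\eta\ge0$. The Gaussian average of the second product is the same sum with coefficients $\prod_je^{-\ell_j^2/2}$. These agree by (S14). Removing the two approximations and taking the Laplace transform proves the identity for finitely many modes.

Now let the number of modes grow. The truncations of $T$ converge on the core above. Almost surely the truncated potentials converge locally uniformly to a smooth $V$. For smooth $V$, the space $C_c^\infty$ is a core for $H$, because the propagation speed is bounded [19]. Both sides therefore converge in the strong resolvent sense. ∎

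## Coercivity estimate

**Lemma 4.** *Let $|z|\le2\Phi+2$ and $(z-T)u=f$. There is a constant $C_0$, independent of $\theta$, $\gamma$ and $\nu$, such that*

$$
\|u_1\|^2\le C_0\left(D_1+\|f\|^2+\beta^2\|u_2\|^2\right)\qquad(0\le\beta\le\tfrac12). \tag{S18}
$$

*For $\beta$ in a compact subset of $\mathbb C\setminus\{0,1\}$, with $C_0$ depending also on that set,*

$$
\|u\|^2\le C_0\left(D_1+D_2+\|f\|^2\right). \tag{S19}
$$

*Proof.* Fix concentric discs $B\subset B'$ of radii 1 and 2, centered at $\mathbf r_0$. Take a smooth cutoff $\phi$ supported in $B'$ and equal to 1 on $B$. Let $\mathcal R^2$ be the bracket in (S18), with all integrals restricted to $B'$. We write $O(\mathcal R)$ for a function whose $L^2(B';\mathcal F)$ norm is at most $C\mathcal R$.

Let $\Pi$ project onto configurations with $M(\mathbf r_0)<m_0$. By Lemma 1(i), $M(\mathbf r)$ and $M(\mathbf r_0)$ are comparable on $B'$. Therefore

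$$
(1-\Pi)u_1=O(\mathcal R),\qquad\|\Pi\hat V(\mathbf r)\|\le C\quad\text{on }B'. \tag{S20}
$$

The two modes $j,j'$ of (S1) are unexcited on the range of $\Pi$. Also $Q_ju_1$ and $Q_{j'}u_1$ are $O(\mathcal R)$.

Put $K=z+v_2p_x$ and $\mathcal L=K(z-v_1p_x)-v_y^2p_y^2$. Eliminating $u_2$ from the kinetic terms of the two component equations gives

$$
\mathcal Lu_1=K\left[(1-\beta)\hat Vu_1+f_1\right]+v_yp_y\left[\beta\hat Vu_2+f_2\right]. \tag{S21}
$$

Apply $\Pi$. By (S20), the right side has $H^{-1}(B')$ norm at most $C(\|u_1\|_{B'}+\mathcal R)$. The operator $\mathcal L$ is elliptic because $v_1v_2>0$. Interior regularity, which holds equally for Hilbert-space-valued functions, gives

$$
\|\phi\Pi u_1\|_{H^1}\le C(\|u_1\|_{B'}+\mathcal R). \tag{S22}
$$

Next let $X_j$ act on mode $j$ by $(\alpha,f)\mapsto(\int f\,d|\nu|,0)$. Then $X_j=X_jQ_j$, and

$$
X_jW_j(\alpha,f)=\left(m\alpha+\int tf\,d|\nu|,\ 0\right).
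$$

The operator $X_j$ commutes with all other modes. Using (S5) and (S20), we obtain

$$
\Pi X_j\hat V=m\chi_j\Pi+E_j(\mathbf r)\,Q_j,\qquad\|E_j(\mathbf r)\|\le C\quad\text{on }B'. \tag{S23}
$$

Apply $\Pi X_j$ to (S21). The left side becomes $\mathcal L$ acting on $\Pi X_ju_1=O(\mathcal R)$. On the right, every term except $(1-\beta)mK(\chi_j\Pi u_1)$ is a first-order operator acting on an $O(\mathcal R)$ function. Thus

$$
\|K(\chi_j\Pi u_1)\|_{H^{-2}(B')}\le C\mathcal R,
$$

and likewise for $j'$. For any function $U$,

$$
\chi_{j'}K(\chi_jU)-\chi_jK(\chi_{j'}U)=-iv_2\left(\chi_{j'}\partial_x\chi_j-\chi_j\partial_x\chi_{j'}\right)U. \tag{S24}
$$

By (S1) we may divide by the smooth coefficient on the right. Taking $U=\Pi u_1$ yields

$$
\|\phi\Pi u_1\|_{H^{-2}}\le C\mathcal R. \tag{S25}
$$

For every $\varepsilon>0$ we have $\|U\|\le\varepsilon\|U\|_{H^1}+\varepsilon^{-2}\|U\|_{H^{-2}}$. Together with (S20), (S22) and (S25), this gives

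$$
\|u_1\|_B\le C\varepsilon\|u_1\|_{B'}+C_\varepsilon\mathcal R.
$$

Square this and sum over $\mathbf r_0\in\mathbb Z^2$. For small $\varepsilon$ the first term is absorbed, which proves (S18).

For (S19), let $\mathcal R^2$ be the localized bracket of that inequality, and use $(z-H_0)u=\eta\hat Vu+f$ directly. Applying $\Pi$ gives (S22) for the whole spinor, since $H_0$ is elliptic. Applying $\Pi X_j$ gives

$$
m\chi_j\eta\,\Pi u=(z-H_0)\,O(\mathcal R)+O(\mathcal R).
$$

As $\eta$ is invertible, (S25) holds for the whole spinor. The same interpolation completes the proof. ∎

## Analytic continuation of the self-energy

Since $P\hat VP=0$, Lemma 3 and the Schur complement formula give, for large $\operatorname{Im}z$,

$$
\Sigma(z)=P\eta V_oQ\,(z-QTQ)^{-1}\,QV_o\eta P. \tag{S26}
$$

We continue this expression first for small $\beta$, and then for $\beta$ inside $(0,1)$.

*The weight.* For a nonempty configuration, let $x_L$ and $x_R$ be the smallest and largest $x$ coordinates of the excited centers. Define

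$$
\lambda(x,\tau)=(x-x_L)_+-(x_R-x)_+,\qquad\lambda(x,\varnothing)=0. \tag{S27}
$$

On the range of $Q$, we have $1\le\partial_x\lambda\le2$ almost everywhere. Exciting a mode $j$ changes $\lambda$ by at most $|x-x_j|$. By Lemma 1(ii), the operator $V_o^\mu=e^{\mu\lambda}V_oe^{-\mu\lambda}$ is therefore analytic for small complex $\mu$, with $\|V_o^\mu-V_o\|\le C|\mu|$.

For $\mathbf q\in\mathbb C^2$, introduce

$$
A=Q\left[H_0(\mathbf p+\mathbf q)+i\mu\,\partial_x\lambda\begin{pmatrix}v_1&0\\0&-v_2\end{pmatrix}+\eta(V_d+V_o^\mu)\right]Q, \tag{S28}
$$

$$
\hat\Sigma(\mathbf q,z)=P\eta V_o^\mu Q\,(z-A)^{-1}\,QV_o^\mu\eta P. \tag{S29}
$$

For imaginary $\mu$, the $\mu$ dependence is a unitary conjugation that fixes the range of $P$. By analyticity, (S29) is independent of $\mu$ at large $\operatorname{Im}z$. There, for real $\mathbf q$, it is the Fourier multiplier $\Sigma(\mathbf k+\mathbf q,z)$.

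*Small $\beta$.* Take $\mu>0$, $|\mathbf q|<\kappa$ and $0\le\beta<\kappa$. Let $z$ lie in the connected set

$$
\mathcal Z=\{|z|<2\Phi+2,\ \operatorname{Im}z>-\kappa\}.
$$

Suppose that $(z-A)u=f$ with $u=Qu$. Then $(z-T)u$ differs from $f-P\eta V_ou$ by a vector of norm at most $C(\mu+\kappa)\|u\|$. The Cauchy–Schwarz inequality gives $\|PV_ou_1\|^2\le2\Phi D_1$. Hence (S18) implies

$$
\|u_1\|^2\le C_1\left[D_1+\|f\|^2+(\mu^2+\kappa^2)\|u\|^2\right], \tag{S30}
$$

where $C_1\ge C_0$ is independent of $\theta$.

On the other hand, (S17) and $1\le\partial_x\lambda\le2$ give

$$
\operatorname{Im}\langle u,f\rangle\ge\frac\gamma2D_1-(\theta\gamma\Phi+C\mu)\|u_1\|^2+\mu v_2\|u_2\|^2-C\kappa\|u\|^2. \tag{S31}
$$

Now fix $\theta=1/(4C_1\Phi)$, which fixes $\nu$ and $\gamma$. Eliminating $D_1$ between (S30) and (S31) gives

$$
\|u\|\|f\|+\|f\|^2\ge\left(\frac\gamma{4C_1}-C\mu\right)\|u_1\|^2+\mu v_2\|u_2\|^2-C(\kappa+\mu^2)\|u\|^2. \tag{S32}
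$$

Choose $\mu$ small compared with $\gamma$, and then $\kappa$ small compared with $\mu$. We obtain $\|u\|\le C'\|f\|$, uniformly in $\mathbf q$, $\beta$ and $z\in\mathcal Z$.

The operator $A$ differs from a maximal dissipative one by a bounded operator of norm less than $2\Phi+1$. So $\mathcal Z$ meets its resolvent set. The resolvent norm diverges at the boundary of that set, so the uniform bound forces all of $\mathcal Z$ to belong to it.

Thus (S29) is bounded and analytic in $(\mathbf q,z)$. By continuation from real $\mathbf q$ and large $\operatorname{Im}z$, it is always a Fourier multiplier, and real changes of $\mathbf q$ translate its symbol. The Cauchy estimates in $\mathbf q$ then give a bounded analytic extension of that symbol to $|\operatorname{Im}\mathbf k|<\kappa$. This proves (A) for small $\beta$.

The two factors of $\eta$ in (S29) give the $O(\beta)$ bounds in (B). As $\beta\to0$, $\bar G(z)$ converges strongly for $\operatorname{Im}z>0$. The self-energies are uniformly bounded and analytic, so Montel's theorem and uniqueness of the limit give locally uniform convergence through $z=0$. The same statements hold near $\beta=1$ by exchanging the orbitals.

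*Intermediate $\beta$.* Fix $\beta_0\in(0,1)$ and put $\eta_0=\min(\beta_0,1-\beta_0)$. Take $\mu=0$ and allow complex $\beta$ with $|\beta-\beta_0|<\kappa$. Since $|V_d|\le M$ and $-\operatorname{Im}V_d\ge2\gamma M$, the operators $H_0+\eta V_d$ remain dissipative for $\kappa\le\gamma\eta_0/2$.

Using (S19) in place of (S18), we find

$$
\|u\|^2\le C_1\left(D_1+D_2+\|f\|^2+\kappa^2\|u\|^2\right),
$$

$$
\operatorname{Im}\langle u,f\rangle\ge(\gamma\eta_0-\kappa)(D_1+D_2)-(\theta\gamma\Phi+C\kappa)\|u\|^2. \tag{S33}
$$

Here $C_1$ depends on $\beta_0$ but not on $\theta$. Choose $\theta=\eta_0/(4C_1\Phi)$ and then $\kappa$ small. Again $(z-A)^{-1}$ is uniformly bounded on $\mathcal Z$, which proves (A) at $\beta_0$.

The resolvent of the direct integral is uniformly bounded for large $\operatorname{Im}z$, and it is holomorphic in $\beta$ in each configuration. It is therefore holomorphic as an operator. Adding the bounded term $\eta V_o$ preserves this property, and the resolvent identity carries it to all of $\mathcal Z$. So $\Sigma(0,0)$ is real analytic in $\beta$ near $\beta_0$.

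Although $\nu$ was chosen separately for each $\beta_0$, every choice continues the same function (4). This completes (A) and (B).

## Positivity of the scattering rate

Set $\beta=0$ and keep $\theta=1/(4C_1\Phi)$ from the small-$\beta$ argument. Let $z=i\delta$ with $0<\delta<2\Phi+2$. For $(z-T)u=f$ on the full space, (S17) and (S18) give

$$
\operatorname{Im}\langle u,f\rangle\ge\delta\|u\|^2+\gamma'\|u_1\|^2-\gamma\|f\|^2,\qquad\gamma'=\frac\gamma{2C_0}. \tag{S34}
$$

By the same connectedness argument, $i\delta-T$ is invertible for all these $\delta$. Lemma 3 therefore extends to $z=i\delta$.

Let $\psi$ be a normalized scalar wave packet with compact Fourier support. Choose the source in the vacuum sector as

$$
f=\left[i\delta-H_0-\Sigma(i\delta)\right](\psi,0)^T.
$$

Then $Pu=(\psi,0)^T$, so $\|u_1\|\ge1$ and $\langle u,f\rangle=\langle Pu,f\rangle$. Concentrating the packet at $\mathbf k=0$ turns (S34) into

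$$
\delta-\operatorname{Im}\Sigma_{11}(0,i\delta)\ge\gamma'-\gamma\,|i\delta-\Sigma_{11}(0,i\delta)|^2. \tag{S35}
$$

By (A) we may let $\delta\to0$. Equation (8) gives $\Sigma_{11}(0,0)=-i\Gamma$ with $\Gamma$ real, and hence

$$
\Gamma+\gamma\Gamma^2\ge\gamma'>0. \tag{S36}
$$

It remains to fix the sign. With $G=(i\delta-H)^{-1}$, we have $-\operatorname{Im}\bar G=\delta\,\mathbb E\,G^\dagger G\ge\delta\,\bar G^\dagger\bar G$. This implies $\operatorname{Im}\Sigma\le0$, so $\Gamma\ge0$. Equation (S36) excludes $\Gamma=0$, which proves (C) and completes the Proposition. ∎
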